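\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Room Temperature Bose-Einstein Condensation of Interacting
Exciton-Polaritons in Equilibrium with Their Dark Reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive rigorous upper and lower bounds on the Bose-Einstein condensate of a multiple quantum-well (QW) microcavity. The excitons are mobile, repel each other through a pair potential of arbitrary shape, and populate all of their dark states. The bounds are non-perturbative and contain no undetermined constants. We apply them to a continuum model of the CdTe photonic band gap cavity of Jiang and John, for which an ideal-gas treatment of the lower polariton branch predicted condensation up to 500~K. With the dark states included, the proposed operating point has no condensate above 180~K. A larger exciton-photon detuning restores condensation. For an exciton fraction of 10\% in a 10~$\mu$m cavity at 300~K, the threshold of the interacting gas lies between 4870 and 5700~$\mu$m$^{-2}$, and the condensate fraction exceeds 15\% at $10^4~\mu$m$^{-2}$. For an exciton fraction of 5\%, it exceeds 22\% at 300~K and only $10^3~\mu$m$^{-2}$ in a 50~$\mu$m cavity, and it exceeds 13\% at 600~K in a 4~$\mu$m cavity. In each case every QW remains below the exciton saturation density. At this exciton fraction no condensate below saturation exists above 675~K.
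\end{abstract}

\maketitle

\section{Introduction}

Microcavity polaritons are light enough to be quantum degenerate far above the temperatures of atomic gases. Their condensation was established in CdTe cavities at low temperature \cite{kasprzak}, and thermal equilibrium was later reached in cavities with long photon lifetime \cite{sun}. Signatures of Bose-Einstein condensation (BEC) have since been reported in GaAs at room temperature, in the weak coupling regime \cite{alnatah}. The design of a strongly coupled, equilibrium condensate at room temperature depends on a reliable value of the threshold density.

Jiang and John \cite{jj} proposed a CdTe woodpile crystal with a three-dimensional photonic band gap (PBG) for this purpose. A guided mode couples to as many as 106 quantum wells (QWs), with a collective strength of 55~meV. They predicted BEC at room temperature for densities above $3\times10^3~\mu$m$^{-2}$, and transition temperatures up to 500~K. The architecture was subsequently adapted to other materials \cite{jj2,jvj}, and an ideal polariton gas in a bulk photonic crystal was analyzed recently \cite{cao}. The prediction of Ref.~\cite{jj} involves two approximations. The polaritons do not interact, and only the collective exciton mode that couples to light is retained. The other exciton modes hardly affect the polariton spectrum, but in equilibrium they must be filled to the same chemical potential.

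Interactions have been included in equilibrium phase diagrams through mean-field and related approximations \cite{eastham,marchetti,sarchi,grudinina}. Sarchi and Savona \cite{sarchi} noted that the flat, exciton-like part of the lower branch absorbs a large population at elevated temperature. Grudinina {\sl et al.} \cite{grudinina} considered a background of dark excitons. The errors of these approximations are not controlled. Rigorous proofs of BEC at nonzero temperature exist for trapped gases with scaled interactions \cite{suto,dsy} and for gases with an imposed one-particle gap \cite{lvz}. A recent preprint treats the three-dimensional hard-sphere gas at sufficiently small density and temperature \cite{openai}. We know of no published result that guarantees a condensate for the parameters of a given polariton cavity.

In this article we remove both approximations of Ref.~\cite{jj} and obtain such a guarantee. Our main results are a necessary condition for BEC, Eq.~(\ref{upper}), and a lower bound on the condensate fraction, Eq.~(\ref{main}). At room temperature they confine the threshold to an interval of 17\% in density, equivalent to about 6~K. The necessary condition excludes the operating point of Ref.~\cite{jj}. The lower bound provides new ones, at a higher temperature or a lower density than predicted there, in exchange for a smaller exciton fraction.

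We use two classical tools. One is the path-integral bound on repulsive bosons due to Ginibre \cite{ginibre}, which is usually applied on the normal side of the transition \cite{su}. The other is a correlation inequality of the Fannes-Verbeure type \cite{fv}. The step taken here is to iterate the first bound a finite number of times {\it on the condensed side}, where the full series diverges, and to control the remainder with the second. The remainder is compared with the ground state in the spirit of Refs.~\cite{ds,suto}. The resulting estimate depends on the small blueshift of the polariton, rather than on the much larger interaction energy of the reservoir.

\section{Interacting polaritons in a multiple quantum well microcavity}

The guided photonic band has two degenerate minima, $\alpha=1,2$. We describe them by envelope fields $a_\alpha(\vec r)$ with band edge $\hbar\omega_0$ and isotropic mass $m$. The active region consists of $L$ sheets of QW material. Sheet $l$ carries four heavy-hole exciton fields $b_{l\sigma}(\vec r)$ with energy $E_X$ and mass $m_X>m$. The states $\sigma=1,2$ couple to the two photonic minima, while $\sigma=3,4$ are spin-forbidden. The cavity is a square of side $D$ and area $A=D^2$, with periodic boundary conditions. The Hamiltonian is $H=H_0+H_{XX}$, where
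\begin{subequations}\label{ham}
\begin{align}
H_0={}&\sum_\alpha\int a_\alpha^\dagger\Big(\hbar\omega_0-\frac{\hbar^2\nabla^2}{2m}\Big)a_\alpha\nonumber\\
&+\sum_{l,\sigma}\int b_{l\sigma}^\dagger\Big(E_X-\frac{\hbar^2\nabla^2}{2m_X}\Big)b_{l\sigma}\nonumber\\
&-\sum_{l,\alpha}g_l\int\big(a_\alpha^\dagger b_{l\alpha}+{\rm H.c.}\big),\\
H_{XX}={}&\frac12\sum_{l,\sigma,\sigma'}\iint v(\vec r-\vec r\,')\nonumber\\
&\times b^\dagger_{l\sigma}(\vec r)b^\dagger_{l\sigma'}(\vec r\,')b_{l\sigma'}(\vec r\,')b_{l\sigma}(\vec r).
\end{align}
\end{subequations}
The phases of the exciton fields are chosen so that $g_l\ge0$. The potential $v\ge0$ is even and continuous, with $v(0)>0$. It enters our results only through
\be
u=\frac32\int d^2r\,v(\vec r).
\ee
The collective coupling is $g=(\sum_lg_l^2)^{1/2}$, denoted $\hbar\Omega$ in Ref.~\cite{jj}. Sheet $l$ has weight $p_l=g_l^2/g^2$, and we write $p=\max_lp_l$.

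Let $h$ be the one-particle operator corresponding to $H_0$. For each $\alpha$, the combination $\sum_l\sqrt{p_l}\,b_{l\alpha}$ forms lower and upper polaritons with the photon. The other $4L-2$ exciton branches are dark. The lowest level of $h$ is twofold degenerate and has energy $E_0=E_X-V$. Its depth $V$ and exciton fraction $x$ are
\be
V=\frac\Delta2+\sqrt{\frac{\Delta^2}4+g^2},\qquad x=\frac{g^2}{g^2+V^2},
\ee
where $\Delta=E_X-\hbar\omega_0$ is the detuning.

We consider the exact grand canonical state of $H$, with $\beta=1/k_BT$ and chemical potential $\mu$. The mean number of photons and excitons together is $N=nA$. The exciton density in sheet $l$ is $n_l$. The population of the lowest level is $N_0$, shared equally by the two minima. As in Ref.~\cite{jj}, we speak of BEC when $N_0/N\ge0.1$.

Two exact inequalities hold in this state [see Appendix for proofs]. Let $\xi$ denote a position together with a field label, and let $\psi(\xi)$ be the corresponding field. Define $\gamma(\xi,\eta)=\av{\psi^\dagger(\eta)\psi(\xi)}$ and $K=e^{-\beta(h-\mu)}$. The kernel of $K$ is non-negative, and
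\be
0\le\gamma(\xi,\eta)\le K(\xi,\eta)+(K\gamma)(\xi,\eta).
\label{kernel}
\ee
This is an inequality between kernels at each pair of points, not between operators. The upper bound is an equality for the ideal gas. It remains true for $\mu>E_0$, where the ideal gas has no equilibrium state.

The second inequality concerns a plane-wave mode with wavevector $\vec k$ and normalized internal amplitudes $w$, involving at most one $\sigma$ in each sheet. Its mean occupation $N_{w\vec k}$ obeys
\begin{align}
k_BT\ln\Big(1+\frac1{N_{w\vec k}}\Big)\le{}&\av{w|h_{\vec k}|w}-\mu\nonumber\\
&+u\sum_{l,\sigma}|w_{l\sigma}|^2n_l .
\label{occ}
\end{align}
The left side is positive. Choosing the lowest polariton mode therefore bounds the blueshift of the chemical potential,
\be
\mu-E_0\le ux\sum_lp_ln_l .
\label{blue}
\ee

\section{The dark exciton reservoir}

We first apply Eq.~(\ref{occ}) to a bare exciton in sheet $l$. Its occupation is at least $\exp[-\beta(E_X+\hbar^2k^2/2m_X+un_l-\mu)]$. Summing over $\vec k$ and $\sigma$ gives
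\be
n_l\ge4n_Q\,e^{-\beta(E_X+un_l-\mu)},\qquad n_Q=\frac{m_Xk_BT}{2\pi\hbar^2}.
\label{dark}
\ee
Suppose that at least one sheet has $n_l\le\nu$. Equation~(\ref{dark}) then implies $\beta(E_0-\mu)\ge\Lambda$, where
\be
\Lambda=\ln\frac{4n_Q}{\nu}-\frac{V+u\nu}{k_BT}.
\ee
The lowest eigenfunction for each minimum is non-negative, so we may take its expectation value in Eq.~(\ref{kernel}). This gives $N_0\le e^{-\beta(E_0-\mu)}(2+N_0)$. Consequently
\be
N_0\le\frac2{e^\Lambda-1}\qquad\text{whenever }\Lambda>0 .
\label{upper}
\ee
The bound is independent of $D$. One can always take $\nu=n/L$, since the least populated sheet holds no more than the average.

We use the parameters of the 3~nm CdTe wells in Ref.~\cite{jj}, namely $g=55$~meV, $m=3.7\times10^{-5}m_0$ and $m_X=0.495m_0$, where $m_0$ is the free electron mass. The stack is represented by $L=28$ sheets, with $p=0.18$ and $u=2.55\times10^{-3}$~meV\,$\mu$m$^2$ [see Appendix]. Following that work, we take the exciton saturation density to be $n_{\rm sat}=(5a_B)^{-2}=3265~\mu$m$^{-2}$, where $a_B=3.5$~nm is the Bohr radius. At 300~K, $n_Q=2.67\times10^4~\mu$m$^{-2}$.

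A single exciton-like branch holds about $n_Qe^{-\beta V}$ particles per unit area at threshold. For $g=48$~meV and $\Delta=30$~meV this is $2\times10^3~\mu$m$^{-2}$ at 300~K, close to the threshold found in Ref.~\cite{jj} for those values. The complete reservoir has $4L=112$ such branches.

The consequences are substantial. For $g=55$~meV and $\Delta=30$~meV the depth is $V=72$~meV. At the density $n=1.5\times10^4~\mu$m$^{-2}$ used in Ref.~\cite{jj}, Eq.~(\ref{upper}) gives $N_0<40$ at all temperatures above 180~K. Raising the density does not rescue this operating point. For any $\Delta\le40$~meV, the range considered there, setting $\nu=n_{\rm sat}$ gives $N_0<15$ at 300~K. A room temperature condensate would require {\it every} sheet to be above saturation.

More generally, a macroscopic condensate below saturation requires
\be
k_BT\ln\frac{4n_Q}{n_{\rm sat}}\le g\sqrt{\frac{1-x}{x}}+un_{\rm sat},
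\label{ceiling}
\ee
up to a correction of at most $2k_BT/N_0$. The number of sheets has dropped out. Adding wells raises this ceiling only by increasing $g$, because each new well brings its own reservoir. At 300~K the depth must be at least 81~meV. The ceiling is close to 500~K for $x=0.1$, and it is below 675~K for $x=0.05$.

\section{Room temperature BEC of interacting polaritons}

We now show that particles in excess of the reservoir capacity do enter the condensate. Since $K$ has a non-negative kernel, Eq.~(\ref{kernel}) can be substituted into itself. After $M$ steps the trace gives
\be
N\le\sum_{j=1}^M\Tr K^j+\Tr(K^M\gamma).
\label{iter}
\ee
The sum bounds the number of particles in exchange cycles of length at most $M$. The remainder acts as an energy filter, with resolution $1/\tau$ for $\tau=M\beta$. If $\tau V$ is large, no reservoir state passes the filter. If $\tau(\mu-E_0)$ is at most of order one, the filter amplifies the lowest level by only a modest factor. Both conditions can be met, because the blueshift is about a thousand times smaller than $V$.

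Let $\delta\ge0$ be any upper bound on $\mu-E_0$. We assume
\be
k_BT\le2g,\qquad V-\delta\ge2k_BT,\qquad\tau>1/g,
\label{cond}
\ee
and define
\be
\rho=\frac{(\sqrt{n_Q}+1/D)^2}{e^{\beta(V-\delta)}-1},\qquad
n_P=\frac{m\,(k_BT+2g^2/V)}{2\pi\hbar^2}.
\ee
Here $\rho$ bounds the capacity of one dark branch, and $n_P$ is a thermal density of photon-like states. The sum in Eq.~(\ref{iter}) is at most $An_{\rm th}$ [see Appendix], with
\begin{align}
n_{\rm th}={}&(4L+2)\rho\nonumber\\
&+2e^{\tau\delta}\Big[n_P(1+\ln M)+\frac{4\sqrt{n_PM}}D+\frac M{D^2}\Big].
\label{nth}
\end{align}

The remainder is controlled by positivity. Since $\gamma\ge0$ in real space, its Fourier transform is largest at $\vec k=0$. An excited state near the bottom of the lower branch can then hold scarcely more particles than the ground state. The precise statement [see Appendix] is
\be
\Tr(K^M\gamma)\le\Theta N_0+e^{\tau(\delta-V/10)}N,
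\label{rem}
\ee
where
\begin{subequations}\label{theta}
\begin{align}
\Theta&=e^{\tau\delta}\Big(\sum_{j=-\infty}^\infty e^{-zj^2}\Big)^2,\\
z&=0.9\,(1-x)\Big(\tau-\frac1g\Big)\frac{2\pi^2\hbar^2}{mD^2}.
\end{align}
\end{subequations}
Combining Eqs.~(\ref{iter}), (\ref{nth}) and (\ref{rem}), we obtain the central result
\be
\frac{N_0}N\ge\frac1\Theta\Big[1-\frac{n_{\rm th}}n-e^{\tau(\delta-V/10)}\Big].
\label{main}
\ee
The last term is below $10^{-4}$ in all our examples. When $\delta$ is much smaller than the polariton level spacing, $M$ can be chosen so that $\Theta$ is close to one. Equation~(\ref{main}) then takes the form of Einstein's law, with the reservoir included in the threshold.

It remains to find $\delta$ from the given density $n$. Equation~(\ref{blue}) immediately provides the rough value $\delta_1=uxpn$. A further use of Eq.~(\ref{kernel}) shows that every sheet has $n_l\le\bar n$ [see Appendix], where
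\begin{align}
\bar n={}&(4+2p)\rho+4p\,e^{2\beta\delta_1}\big(\sqrt{n_P}+1/D\big)^2\nonumber\\
&+e^{2\beta\delta_1}\big(px+e^{-2\beta V}\big)n .
\label{nbar}
\end{align}
In this formula $\rho$ is evaluated at $\delta_1$, which must also satisfy Eq.~(\ref{cond}). By Eq.~(\ref{blue}) we may then use any
\be
\delta\ge ux\bar n .
\label{delta}
\ee
Equations~(\ref{nth})--(\ref{delta}) involve only the cavity parameters, $T$, $n$ and the free integer $M$. Equation~(\ref{nbar}) also certifies that the gas is below saturation.

\begin{table*}
\caption{Guaranteed condensate fractions of the interacting gas, from Eqs.~(\ref{nth})--(\ref{delta}). The depths $V=165$ and 240~meV correspond to detunings $\Delta=147$ and 227~meV. The entries $\bar n$, $\delta$, $n_{\rm th}$ and $\Theta$ are rounded up, and the last column is rounded down. The saturation density is 3265~$\mu$m$^{-2}$.}
\label{tab}
\begin{ruledtabular}
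\begin{tabular}{ccccccccccc}
$V$ (meV)&$x$&$T$ (K)&$D$ ($\mu$m)&$n$ ($\mu$m$^{-2}$)&$\bar n$ ($\mu$m$^{-2}$)&$\delta$ (meV)&$M$&$n_{\rm th}$ ($\mu$m$^{-2}$)&$\Theta$&$N_0/N\ge$\\
\hline
165&0.10&300&10&$10^4$&392&0.100&180&5370&2.91&0.15\\
165&0.10&300&2&$10^4$&395&0.101&16&5300&1.10&0.42\\
240&0.0499&300&50&$10^3$&23&0.003&5200&475&2.31&0.22\\
240&0.0499&600&4&$8.5\times10^4$&3210&0.41&70&60200&2.15&0.13
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} evaluates these formulas at four operating points. The first has $x=0.1$, the exciton fraction that Ref.~\cite{jj} estimates to be sufficient for picosecond thermalization. At 300~K more than 15\% of all particles, dark excitons included, are in the lowest level of a 10~$\mu$m cavity. No sheet exceeds one eighth of the saturation density. In the 2~$\mu$m cavity of the second row the bound is 42\%, against about 49\% for the ideal gas with the same reservoir.

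The two bounds locate the onset of condensation closely. Consider the cavity and temperature of the first row. For $n\le4870~\mu$m$^{-2}$, Eq.~(\ref{upper}) gives $N_0<100$. For $n=5700~\mu$m$^{-2}$ the tabulated $\delta$ remains valid, because $\bar n$ increases with $n$, and Eq.~(\ref{main}) gives $N_0>10^4$. The ideal-gas value $4Ln_Qe^{-\beta V}=5060~\mu$m$^{-2}$ lies between these densities. Its logarithmic derivative with respect to $T$ is $1+\beta V=7.4$, so the interval corresponds to about 6~K. Repulsion of the assumed strength cannot move the onset out of this interval, whatever the shape of $v$.

The last two rows use a deeper dispersion minimum. The third gives BEC at 300~K at one third of the threshold density of Ref.~\cite{jj}. The fourth gives BEC at 600~K with all sheets below saturation. In view of Eq.~(\ref{ceiling}), the highest attainable temperature at this exciton fraction is therefore between 600 and 675~K. These numerical gains come from the detuning. The bounds show that they survive both the interactions and the reservoir.

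For large cavities $\Theta$ grows as $D^2$, and Eq.~(\ref{main}) no longer reaches 10\%. We have thus not established the centimeter-scale condensate suggested in Ref.~\cite{jj}. A weaker statement holds at every size. Let $N(\mathcal E)$ be the population of all modes within an energy $\mathcal E$ of $E_0$. Since $\Tr(K^M\gamma)\le e^{\tau\delta}[N(\mathcal E)+e^{-\tau\mathcal E}N]$, Eq.~(\ref{iter}) gives
\be
\frac{N(\mathcal E)}N\ge e^{-\tau\delta}\Big(1-\frac{n_{\rm th}}n\Big)-e^{-\tau\mathcal E}.
\ee
Both $\bar n$ and $n_{\rm th}$ decrease with $D$. At the first operating point, more than one fifth of the gas therefore lies within 0.6~meV of the band bottom for all $D\ge10~\mu$m. This window is more than forty times narrower than $k_BT$.

We close this section with the limits of the model. Equations~(\ref{kernel}) and (\ref{iter}) also hold with hard walls and scalar disorder potentials, but we have evaluated them only for a uniform periodic cavity. The Hamiltonian~(\ref{ham}) averages the coupling over the photonic unit cell. It omits phonons, attractive spin channels and unbound carriers, and it treats saturation only as a limit on the density.

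Unbound carriers can be estimated from the law of mass action. Their density per sheet is $(\sqrt{m_em_h}\,k_BT/\pi\hbar^2)\,e^{-\beta(V+E_b)/2}$, where $m_e=0.095m_0$, $m_h=0.4m_0$, and $E_b=23$~meV is the binding energy. At 300~K this is about 550 and 130~$\mu$m$^{-2}$ for the two depths. These values are well below saturation, although they add considerably to the total density that must be pumped. At 600~K the estimate is close to $n_{\rm sat}$. The last row of Table~\ref{tab} should therefore be read as a result for the exciton model.

Finally, equilibrium is an assumption of our calculation. Exchange with the reservoir slows as $V$ increases. Both depths also exceed the PBG width of about 150~meV, so the gap can protect the condensate but not the bare excitons as well. The resulting kinetics requires a separate study.

\section{Conclusion}

We have proved that an interacting polariton gas in a finite multiple QW cavity condenses once its dark reservoir is full, and that it cannot condense earlier. For CdTe parameters at room temperature, the necessary and sufficient densities differ by 17\%. The essential property of the polariton is a separation of energy scales. Its blueshift is far smaller than the dispersion depth, so a finite number of exchange steps distinguishes the condensate from the reservoir.

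The reservoir changes the design rule for PBG cavities. Each added well contributes four exciton branches, and the dispersion depth must be several times $k_BT$ to keep them below saturation. Detunings of a few tens of meV are insufficient for the CdTe woodpile at room temperature. Detunings of 150--230~meV are sufficient, and within the exciton model they extend BEC to at least 600~K.

\appendix

\section{Proofs and Calculation Details}

{\it Existence of the state.} The torus can be divided into finitely many cells within which $v$ has a positive lower bound. Hence $H_{XX}\ge c_1N_X^2-c_2N_X$ with $c_1>0$, where $N_X$ is the exciton number. For $\mu<\hbar\omega_0$, the coupling term is bounded by half of the photon part of $H_0-\mu N$ plus a multiple of $N_X$. The partition function $Z$ and all moments of the particle number are therefore finite. The density is continuous and increasing in $\mu$, and it vanishes as $\mu\to-\infty$. It diverges as $\mu\to\hbar\omega_0$, by Eq.~(\ref{occ}) for the bare photon at $\vec k=0$. Every $n>0$ thus corresponds to a unique $\mu$.

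{\it Proof of Eq.~(\ref{kernel}).} The kinetic terms have positive heat kernels, and the off-diagonal elements of $h$ are $-g_l\le0$. By the Trotter formula, $e^{-th}$ has a non-negative kernel for $t>0$. Let $W_q$ be the kernel of $e^{-\beta(H-\mu q)}$ for $q$ labelled particles. The interaction of the first particle with the others is a non-negative multiplication operator. Omitting it can only increase each Trotter factor, so
\be
0\le W_{q+1}(\xi,Y;\eta,Y')\le K(\xi,\eta)W_q(Y;Y').
\label{trot}
\ee
Here $Y$ and $Y'$ are lists of $q$ coordinates. Bose symmetrization gives
\be
\gamma(\xi,\eta)=\frac1Z\sum_{q\ge0}\frac1{q!}\sum_\pi\int dY\,W_{q+1}\big(\xi,Y;\pi(\eta,Y)\big),
\ee
where $\pi$ runs over permutations of $q+1$ entries.

Insert Eq.~(\ref{trot}). The permutations that leave $\eta$ in the first place give $K(\xi,\eta)$, since the remaining sum is $Z$. Otherwise the first place is occupied by one of the $q$ entries of $Y$, which we call $\zeta$. These $q$ choices contribute equally and turn $1/q!$ into $1/(q-1)!$. Their sum is $\int d\zeta\,K(\xi,\zeta)\gamma(\zeta,\eta)$. This proves Eq.~(\ref{kernel}).

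{\it Proof of Eq.~(\ref{occ}).} Let $d^\dagger$ create the mode and write $f=\av{d^\dagger d}$. In terms of the eigenstates and eigenvalues $\kappa_i$ of $H-\mu N$, define the positive measure
\be
dP(E)=\frac1Z\sum_{i,j}e^{-\beta\kappa_i}|\av{j|d^\dagger|i}|^2\delta(E-\kappa_j+\kappa_i)\,dE .
\ee
Then $\int dP=1+f$ and $\int e^{-\beta E}dP=f$. Put $\ell=\ln(1+1/f)$. Jensen's inequality for the probability measure $dP/(1+f)$ gives $\beta\int E\,dP\ge(1+f)\ell$. For $e^{-\beta E}dP/f$ it gives $\beta\int Ee^{-\beta E}dP\le f\ell$. Subtracting,
\be
\beta\av{[d,[H-\mu N,d^\dagger]]}\ge\ell .
\ee
The quadratic part of the double commutator is $\av{w|h_{\vec k}|w}-\mu$. By translation invariance, the interaction part is
\be
\sum_{l,\sigma}|w_{l\sigma}|^2\Big[\hat v(0)n_l+\frac1A\sum_{\vec q}\hat v(\vec k-\vec q)N_{l\sigma\vec q}\Big],
\ee
where $\hat v$ is the Fourier transform of $v$ and $N_{l\sigma\vec q}$ is a bare exciton occupation. Since $v\ge0$, we have $|\hat v|\le\hat v(0)$. The symmetries $1\leftrightarrow2$ and $3\leftrightarrow4$ imply that no spin state holds more than $n_l/2$. The bracket is therefore at most $un_l$.

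{\it Dispersion.} Write $\epsilon_k=\hbar^2k^2/2m$ and $t_k=\hbar^2k^2/2m_X$. The two polariton energies are
\be
E^-_k=E_X+t_k-s_k,\qquad E^+_k=\hbar\omega_0+\epsilon_k+s_k,
\ee
where $0<s_k\le V$ solves
\be
\epsilon_k-t_k=(V-s_k)\Big(1+\frac{g^2}{s_kV}\Big).
\ee
The upper eigenvalue also satisfies $E^+_k\ge E_X+t_k$. The excitation energy of the lower branch is $e_k=E^-_k-E_0=t_k+V-s_k$, and hence
\be
e_k\ge\epsilon_k\,\frac{s_kV}{s_kV+g^2}.
\label{disp}
\ee
Its exciton fraction is $x_k=g^2/(g^2+s_k^2)$. Because $2s/(g^2+s^2)\le1/g$ and $V-s_k\le e_k$,
\be
x\le x_k\le x\,e^{e_k/g}.
\label{hop}
\ee
We also need, for any mass $m'$ and $n'=m'k_BT/2\pi\hbar^2$,
\be
\frac{n'}j\le\frac1A\sum_{\vec k}e^{-j\beta\hbar^2k^2/2m'}\le\Big(\sqrt{\frac{n'}j}+\frac1D\Big)^2 .
\label{gauss}
\ee
The lower bound follows from Poisson summation and was used in Eq.~(\ref{dark}). The upper bound follows by comparing each one-dimensional sum with its integral.

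{\it Proof of Eq.~(\ref{nth}).} By Eq.~(\ref{gauss}), each dark branch contributes at most $\rho$ to $A^{-1}\sum_j\Tr K^j$. For the polaritons put $c=(1+2g^2/Vk_BT)^{-1}$. If $s_k\ge k_BT/2$, then $E^-_k\ge E_0+c\epsilon_k$ and $E^+_k\ge E_X+t_k$. If $s_k<k_BT/2$, then $E^+_k\ge E_0+c\epsilon_k$ and $E^-_k\ge E_X+t_k-k_BT/2$. In both cases one eigenvalue is at least $E_0+c\epsilon_k$ and the other is at least $E_X+t_k-k_BT/2$.

The trace of $K^j$ over one pair of polariton branches, per unit area, is thus at most
\begin{align}
&e^{j\beta\delta}\big(\sqrt{n_P/j}+1/D\big)^2\nonumber\\
&\quad+e^{-j[\beta(V-\delta)-1/2]}\big(\sqrt{n_Q}+1/D\big)^2 .
\label{block}
\end{align}
The second term sums over $j$ to at most $2\rho$. Indeed $(ye^{-1/2}-1)^{-1}\le2/(y-1)$ for $y\ge5$, and here $y=e^{\beta(V-\delta)}\ge e^2$. For the first term we use $\sum_{j\le M}j^{-1}\le1+\ln M$ and $\sum_{j\le M}j^{-1/2}\le2\sqrt M$. Adding two polariton pairs and $4L-2$ dark branches gives Eq.~(\ref{nth}).

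{\it Proof of Eq.~(\ref{rem}).} In the eigenbasis of $h$, $\Tr(K^M\gamma)$ is the sum of the mode occupations weighted by $e^{-\tau(E-\mu)}$. All modes with $E-E_0>V/10$ together contribute at most $e^{\tau(\delta-V/10)}N$. The remaining modes are lower polaritons with $s_k\ge0.9V$. For these, Eq.~(\ref{disp}) gives $e_k\ge0.9(1-x)\epsilon_k$.

The internal amplitudes of such a mode are $\sqrt{1-x_k}$ for the photon and $\sqrt{x_kp_l}$ for sheet $l$. Each is non-negative and at most $\sqrt{x_k/x}$ times its value at $\vec k=0$. Since $\gamma\ge0$, each element of its Fourier transform obeys $|\hat\gamma_{ab}(\vec k)|\le\hat\gamma_{ab}(0)$. The occupation at $\vec k$, summed over both minima, is therefore at most $(x_k/x)N_0\le e^{e_k/g}N_0$. These modes contribute at most
\be
e^{\tau\delta}N_0\sum_{\vec k}e^{-0.9(1-x)(\tau-1/g)\epsilon_k}=\Theta N_0 .
\ee

{\it Proof of Eq.~(\ref{nbar}).} The kernels $K$ and $\gamma$ are real and symmetric, so Eq.~(\ref{kernel}) also gives $\gamma\le K+\gamma K$. Combining the two forms yields $\gamma\le K+K^2+K\gamma K$ pointwise. Let $\Pi_l$ project onto the excitons of sheet $l$. Then
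\be
An_l\le\Tr[\Pi_l(K+K^2)]+N\,\|\Pi_lK^2\Pi_l\| .
\ee
The states $\sigma=3,4$ contribute at most $2A\rho$ to the trace. A state with $\sigma=1$ or 2 has weight $p_l$ in the polariton pair and $1-p_l$ in dark branches. By Eq.~(\ref{block}) with $j=1,2$, it contributes per unit area at most
\be
(1+p_l)\rho+2p_l\,e^{2\beta\delta_1}\big(\sqrt{n_P}+1/D\big)^2 .
\ee
The operator $\Pi_lK^2\Pi_l$ is diagonal in $\vec k$ and $\sigma$. All branches other than the lower polariton lie at or above $E_X$, so its elements are at most
\be
e^{2\beta\delta_1}\big(p_lx_ke^{-2\beta e_k}+e^{-2\beta V}\big).
\ee
Equation~(\ref{hop}) and $k_BT\le2g$ give $x_ke^{-2\beta e_k}\le x$. Collecting these terms proves Eq.~(\ref{nbar}).

{\it Parameters.} In Ref.~\cite{jj}, two of the 106 wells fill the central slab. The others lie in rods that cover one quarter of the plane, so the total well area is that of $L=2+104/4=28$ sheets. The two slab wells alone give a coupling of 33~meV. We take them to be the most strongly coupled sheets, so that $p=33^2/(2\times55^2)=0.18$. The bounds need no further information about the $p_l$. The photon mass is the geometric mean of the two principal masses given in that work. For the interaction we adopt the standard value $\int v=6E_ba_B^2\simeq1.7\times10^{-3}$~meV\,$\mu$m$^2$ \cite{ciuti,tassone}. These parameters are held fixed when the detuning and temperature are changed. All numbers in the text are direct evaluations of the closed formulas, with $\hbar^2/2m_0=38.1$~meV\,nm$^2$ and $k_B=0.086173$~meV/K.

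\end{document}
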